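\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}

\begin{document}

\begin{center}
{\LARGE\bf A short classification of spherical simplices\\
\vspace{2pt}
generating discrete reflection groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}

\begin{center}
\parbox{10cm}{\small
{\bf Abstract.}
Felikson classified the families of spherical simplices generating $A_n$,
$B_n$ and $D_n$ by means of trees, marked trees and graphs with one cycle.
We give one short proof for all three series. It rests on the observation
that the vertices of the graph are the lines lying in the largest number of
mirrors. We also characterize the simplices generating the exceptional groups,
and prove a corrected form of Felikson's discreteness criterion without a
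computer.}
\end{center}

\section*{Introduction}

\noindent{\bf 1. }
The reflections in the facets of a spherical simplex $P$ generate a group
$G_P$. For which $P$ is this group discrete, that is, finite?
Schwarz~\cite{Sch} found the answer for triangles, and Felikson~\cite{F}
found it in all dimensions. Following a suggestion of Vinberg, she collects
the simplices bounded by the same hyperplanes into a {\bf family}, and
classifies families up to isometry. Her main result
\cite[Theorems 1--3]{F} gives the following bijections.

\begin{itemize}
\item Families generating $A_n$ correspond to trees on $n+1$ vertices.
\item Families generating $B_n$ correspond to trees on $n$ vertices with one
vertex marked.
\item Families generating $D_n$ correspond to connected graphs on $n$ vertices
having a single cycle, of length at least two. For $n=4$, two of the graphs
are redundant.
\end{itemize}

\noindent
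She treats the exceptional groups by computer. (We refer to the statements
of~\cite{F} as they appear in the arXiv version.)

\vspace{10pt}

\noindent{\bf 2. }
Once coordinates are chosen, it is easy to attach a graph to a family. The
work lies in showing that two families are congruent exactly when their graphs
are isomorphic. In~\cite{F} this is done through the diagram of dihedral
angles. An induction shows that the diagram determines the family, and the
graph is then reconstructed from the diagram, separately for each series and
with several cases for $D_n$. The group generated is identified from Dynkin's
classification of root subsystems.

Our proof, given in Section~2, needs none of these steps. A count of mirrors
shows that the graph does not depend on the coordinates
(Lemma~\ref{axes}). A spanning tree puts the family into a normal form in which
the group is visible (Lemma~\ref{normal}). The two redundant graphs for $D_4$
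are accounted for by one reflection. We use only linear algebra and the fact
that the transpositions along a tree generate the symmetric group.

The dictionary between classical roots and edges is well known; see
Zaslavsky~\cite{Z}. The same graphs describe generating sets of reflections in
the work of Shi~\cite{Shi} (see also \cite[\S2.3]{DLM}), and positive definite
Gram matrices in the work of Greaves, Koolen, Munemasa, Sano and
Taniguchi~\cite{G}. Lemma~\ref{normal} is a condensed version of the spanning
tree argument found in these sources and of the sign changes in~\cite{F}. The
simplification comes from Lemma~\ref{axes}. Its consequence, that an isometry
normalizing the group permutes the coordinate axes, is classical and could
also be extracted from the description of the automorphisms of root systems.
The count proves it directly.

In Section~3 we complete the description by giving, for each exceptional
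group, necessary and sufficient conditions on the Gram matrix. The lists
in the Appendix of~\cite{F} enumerate the solutions of these conditions; we do
not recompute the lists. Finally, we consider the criterion
\cite[Theorem 4]{F}, obtained there by computer. It is not correct as
stated. We prove a corrected form and find all the exceptions.

\section{Preliminaries}

\noindent{\bf Families.}
Let $V$ be a Euclidean space of dimension $n$. A simplex in its unit sphere is
bounded by $n$ hyperplanes through the origin with linearly independent
normals. We identify a family with this set $\Phi$ of hyperplanes. Two families
are {\bf congruent} if an isometry takes one to the other. A {\bf mirror} of a
group is the fixed hyperplane of one of its reflections. To say that $\Phi$
generates $A_n$, for example, means that after an isometry the reflections in
the hyperplanes of $\Phi$ generate the group described below.

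\vspace{8pt}

\noindent{\bf The classical groups.}
Let $h_1,\dots,h_m$ be an orthonormal basis of $\E^m$, with coordinates
$x_1,\dots,x_m$. We use the following models, in which $i\ne j$.

\begin{center}
\begin{tabular}{lllll}
$G$ & $m$ & $V$ & elements & normals to mirrors\\
\hline
$A_n$, $n\ge1$ & $n+1$ & $\sum x_i=0$ & permutations & $h_i-h_j$\\
$B_n$, $n\ge2$ & $n$ & $\E^n$ & signed permutations & $h_i\pm h_j$, $h_i$\\
$D_n$, $n\ge4$ & $n$ & $\E^n$ & evenly signed permutations & $h_i\pm h_j$
\end{tabular}
\end{center}

\noindent
The $i$-th {\bf axis} is the line spanned by the orthogonal projection of
$h_i$ to $V$. A mirror contains this axis if and only if its normal is
orthogonal to $h_i$.

Graphs may have loops and multiple edges. A marked vertex is drawn as a
vertex with a loop.

\section{Families generating $A_n$, $B_n$ and $D_n$}

In this section $G$ is one of the groups in the table.

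\vspace{8pt}
\noindent{\bf Definition.}
Let $\Phi$ be a family generating $G$. Its {\bf graph} $\Sigma(\Phi)$ has
vertices $1,\dots,m$ and one edge for each mirror in $\Phi$. A mirror with
normal $h_i\pm h_j$ gives an edge $ij$, and a mirror with normal $h_i$ gives a
loop at $i$. In other words, {\it each mirror joins the axes that it does not
contain}.

\subsection{The graph is an invariant}

\begin{lemma}\label{axes}
Let $G\ne A_1,B_2,D_4$. The axes are precisely the lines of $V$ that lie in the
largest number of mirrors of $G$. Consequently, congruent families generating
$G$ have isomorphic graphs.
\end{lemma}

\begin{proof}
For a nonzero $x\in V$, let $N(x)$ be the number of mirrors not containing
$x$. We show that $N$ attains its minimum exactly on the axes.

For $A_n$, the number $N(x)$ counts the pairs of unequal coordinates. If the
value $x_1$ occurs $k$ times, then $1\le k\le n$ and
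$N(x)\ge k(n+1-k)\ge n$. We have $N(x)=n$ exactly when all coordinates but one
are equal, that is, when $x$ lies on an axis.

Put $\varepsilon=1$ for $B_n$ and $\varepsilon=0$ for $D_n$, and let $x$ have
$k$ nonzero coordinates. Both mirrors $x_i=\pm x_j$ miss $x$ if exactly one of
$x_i,x_j$ is nonzero, and at least one misses $x$ if both are nonzero. Hence
$$
N(x)\ \ge\ q(k):=2k(n-k)+\tfrac12k(k-1)+\varepsilon k,
$$
with equality on the axes, where $k=1$. For $2\le k\le n$ we have
$$
q(k)-q(1)=\tfrac12(k-1)(4n-3k-4+2\varepsilon)
\ \ge\ \tfrac12(k-1)(n-4+2\varepsilon)>0,
$$
because $n\ge3$ for $B_n$ and $n\ge5$ for $D_n$. This proves the first claim.

An isometry between two families generating $G$ conjugates $G$ to itself. So
it permutes the mirrors of $G$, and therefore the axes. Since it preserves
the inclusion of an axis in a mirror, it is an isomorphism of the two graphs.
\end{proof}

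\subsection{The graph determines the family}

Call a graph {\bf admissible} for $G$ if it is connected, has $m$ vertices and
$n$ edges, and has a loop if and only if $G=B_n$. These are the three kinds of
graphs listed in the Introduction.

Let $\Sigma$ be an admissible graph on $1,\dots,m$ and let $T$ be a spanning
tree of $\Sigma$. If $G=A_n$, then $T=\Sigma$; otherwise one edge lies outside
$T$. Let $\Phi(\Sigma,T)$ be the set of mirrors with normals
$$
h_i-h_j\ \text{ for the edges $ij$ of $T$},\qquad
h_k+h_l\ \text{ for the edge $kl$ outside $T$}.
$$
For a loop the last vector is $2h_k$.

\begin{lemma}\label{normal}
{\rm(a)} $\Phi(\Sigma,T)$ is a family generating $G$, and its graph is $\Sigma$.

{\rm(b)} If a family $\Phi$ generates $G$, then $\Sigma=\Sigma(\Phi)$ is
admissible. For any spanning tree $T$ of $\Sigma$, some sign changes of the
coordinates (none for $A_n$) take $\Phi$ to $\Phi(\Sigma,T)$.
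\end{lemma}

\begin{proof}
(a) The normals coming from $T$ form a basis of the hyperplane $\sum x_i=0$,
and their reflections generate all permutations of the coordinates. This
settles the case of $A_n$. The vector $h_k+h_l$ is outside this hyperplane, so
the $n$ normals are independent. Permutations take it to all the vectors
$h_i+h_j$ with $i\ne j$ if $k\ne l$, and to all the vectors $2h_i$ if $k=l$.
So the group generated is $D_n$ in the first case and $B_n$ in the second.

(b) The reflection of an edge $ij$ permutes the lines spanned by
$h_1,\dots,h_m$ as the transposition $(ij)$, and that of a loop preserves each
line. Since $G$ is transitive on these lines, $\Sigma$ is connected. For $A_n$
there is nothing more to prove. Otherwise, move outwards along $T$ from any
vertex, changing the sign of each new coordinate when necessary, so that every
edge of $T$ gets a normal $h_i-h_j$. This changes neither the graph nor the
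group. The remaining normal is independent of these, so it is not proportional
to $h_k-h_l$. Hence it is proportional to $h_k+h_l$, possibly with $k=l$. By
the argument in (a), $k=l$ exactly when $G=B_n$.
\end{proof}

\subsection{The classification}

Let $\Gamma_1$ be the cycle of length four, and let $\Gamma_2$ be the triangle
with one pendant edge.

\begin{theorem}\label{main}
Let $G$ be $A_n$, $B_n$ or $D_n$. The rule $\Sigma\mapsto\Phi(\Sigma,T)$ is a
bijection from the admissible graphs, up to isomorphism, to the families
generating $G$, up to congruence. For $G=D_4$ the graphs $\Gamma_1$ and
$\Gamma_2$ must be left out.
\end{theorem}

\begin{proof}
By Lemma~\ref{normal}, the congruence class of $\Phi(\Sigma,T)$ does not depend
on $T$, and every family generating $G$ is obtained. Renumbering the vertices
only permutes the coordinates. Thus we have a well-defined surjection on the
set of all admissible graphs. It is injective by Lemma~\ref{axes}, unless $G$
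is $A_1$, $B_2$ or $D_4$. For $A_1$ and $B_2$ there is only one admissible graph.

For $D_4$ there are five: $\Gamma_1$, $\Gamma_2$, a path with an end edge
doubled, a path with the middle edge doubled, and a star with one edge doubled.
The last three give families with $3$, $4$ and $5$ non-orthogonal pairs of
mirrors respectively, so no two of them are congruent. The reflection with
normal $h_1+h_2+h_3+h_4$ fixes every $h_i-h_j$ and takes $h_i+h_j$ to
$-(h_k+h_l)$, where $\{i,j,k,l\}=\{1,2,3,4\}$. So it keeps $T$ and replaces the
extra edge $ij$ by $kl$. Taking for $T$ a path in $\Gamma_1$ and the star in
$\Gamma_2$, we see that these graphs give the same families as the last two
graphs on the list.
\end{proof}

The two lemmas also give the following.

\begin{cor}\label{embed}
Two congruent families generating $G\ne D_4$ differ by a permutation of the
coordinates if $G=A_n$, and by a signed permutation otherwise. For $A_n$ and
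$B_n$ they therefore differ by an element of $G$.
\end{cor}

\noindent{\bf Remark.}
For $D_n$ an element of $G$ does not always suffice, contrary to
\cite[Corollary 3]{F}. Take a triangle with paths of lengths one and two
attached at different vertices. This graph has no nontrivial automorphism, so
the stabilizer of its family in $B_6$ is $\{\pm1\}\subset D_6$. Hence the
$B_6$-orbit of the family splits into two $D_6$-orbits.

\section{Families generating the exceptional groups}

Let $f_1,\dots,f_n$ be normals to the facets of $P$, scaled so that
$(f_i,f_i)=2$, and let $C=(c_{ij})$ be their Gram matrix. For outward normals,
$c_{ij}=-2\cos\theta_{ij}$, where $\theta_{ij}$ is the dihedral angle. Families
correspond to positive definite matrices with $2$'s on the diagonal, up to
reordering the $f_i$ and changing their signs.

The {\bf diagram} of $P$ joins $i\ne j$ when $c_{ij}\ne0$. The group $G_P$ is
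the direct product of the groups of its components, and is irreducible when the
diagram is connected. In that case $P$ is called {\bf indecomposable}. Two
mirrors at an angle $k\pi/s$, with $k$ prime to $s$, generate the dihedral group
$G_2^{(s)}$. So it remains to consider $E_6$, $E_7$, $E_8$, $F_4$, $H_3$
and $H_4$.

In this section we use Coxeter's classification of finite reflection groups and
positive definite Coxeter diagrams, with the usual descriptions of the root
systems \cite[Chapter 2]{H}. We also use the fact that every reflection in a
finite group generated by a set of reflections is conjugate to a member of
that set \cite[\S1.14]{H}.

If $G_P$ is finite, then all $\theta_{ij}$ are rational multiples of $\pi$. For
such angles the $c_{ij}$ are algebraic integers in a totally real Galois number
field $K$. The next lemma is a standard argument; compare~\cite{M}.

\begin{lemma}\label{galois}
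Let all dihedral angles of $P$ be rational multiples of $\pi$. Then $G_P$ is
finite if and only if every Galois conjugate $C^\sigma$ is positive definite.
\end{lemma}

\begin{proof}
The $i$-th reflection acts by $f_j\mapsto f_j-c_{ij}f_i$. So in this basis
$G_P$ consists of matrices over the integers of $K$. Applying $\sigma$ gives an
isomorphic group $G_P^\sigma$ preserving the form $C^\sigma$. If all these forms
are positive definite, all the groups $G_P^\sigma$ are bounded. Only finitely
many integers of $K$ have all their conjugates below a given bound, so $G_P$ is
finite.

Conversely, if $G_P^\sigma$ is finite, it preserves a positive definite form
$Q$. Its $i$-th generator is then the $Q$-orthogonal reflection along $f_i$,
whence $c_{ij}^\sigma=2Q(f_i,f_j)/Q(f_i,f_i)$. Thus all principal minors of
$C^\sigma$ are positive.
\end{proof}

\noindent{\bf Notation.}
Put $\tau=(1+\sqrt5)/2$. If the entries of $C$ lie in ${\mathbb Q}(\sqrt2)$ or
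in ${\mathbb Q}(\sqrt5)$, let $C'$ be obtained by changing the sign of the
square root. A {\bf splitting} is a partition of the normals into two parts
such that $c_{ij}\in\Z$ within each part and $c_{ij}\in\sqrt2\,\Z$ between the
parts. If $P$ has a splitting, then changing the signs of the normals in one
part turns $C$ into $C'$. Since $|c_{ij}|<2$ for $i\ne j$, the angles are
rational multiples of $\pi$, and $G_P$ is finite by Lemma~\ref{galois}.

\begin{theorem}\label{exc}
Let $P$ be an indecomposable simplex with $n$ facets.
\begin{itemize}
\item[\rm(E)] For $n=6,7,8$, it generates $E_n$ if and only if $C$ is integral
and $\det C=9-n$.
\item[\rm(F)] For $n=4$, it generates $F_4$ if and only if it has a splitting
into two pairs.
\item[\rm(H)] For $n=3,4$, it generates $H_n$ if and only if $C$ is not
integral, its off-diagonal entries lie in $\{0,\pm1,\pm\tau,\pm\tau^{-1}\}$,
and $C'$ is positive definite.
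\end{itemize}
\end{theorem}

\begin{proof}
(E) If $P$ generates $E_n$, then $C$ is integral. Suppose now that $C$ is
integral, with $n$ arbitrary. Then $G_P$ is finite. The orbits of the $f_i$
contain normals to all its mirrors and lie in the integral lattice spanned by
the $f_i$. Hence $G_P$ is $A_n$, $D_n$ or $E_n$, and the $f_i$ form a basis of
its root lattice. Accordingly $\det C$ is $n+1$, $4$ or $9-n$. For $n=6,7,8$
these numbers are distinct. (This is a case of the determinant test
\cite[\S2.3]{DLM}.)

(F) In both $B_4$ and $F_4$ the reflections form two conjugacy classes, which
define a splitting of any generating family. By its Coxeter presentation, $F_4$
maps onto the symmetric group $S_3$ with either chosen class in the kernel. As
$S_3$ is not cyclic, a generating family has two members in each class.
Conversely, if $P$ has a splitting into two pairs, then $G_P$ is finite and
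irreducible and has two mirrors at an angle $\pi/4$. So it is $B_4$ or $F_4$.
A connected diagram admits at most one splitting, and for $B_4$ its parts have
sizes $1$ and $3$ by Lemma~\ref{normal}. Hence $G_P=F_4$.

(H) Angles between mirrors of $H_n$ are multiples of $\pi/2$, $\pi/3$ or
$\pi/5$. With the proof of (E) and Lemma~\ref{galois}, this shows that the
conditions are necessary. If they hold, $G_P$ is finite and irreducible and has
two mirrors at an angle $\pi/5$. In ranks $3$ and $4$ only $H_n$ has these
properties.
\end{proof}

We turn to the discreteness criterion. A {\bf vertex group} of $P$ is the group
generated by the reflections in all facets but one. If $G_P$ is finite, so are
the vertex groups. We determine when the converse holds. An edge $ij$ of the
diagram is called {\bf double} if $c_{ij}=\pm\sqrt2$.

\begin{theorem}\label{local}
Let $P$ have $n\ge4$ facets and dihedral angles in
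$\{\frac\pi2,\frac\pi3,\frac{2\pi}3,\frac\pi4,\frac{3\pi}4\}$. Suppose that all
vertex groups of $P$ are finite. Then $G_P$ is finite, unless the diagram is a
cycle of length $4$ or $5$ with exactly one double edge. Each of these two
diagrams belongs to exactly one family; this family has finite vertex groups
and generates an infinite group.
\end{theorem}

\begin{proof}
If every cycle of the diagram has an even number of double edges, then $P$ has
a splitting and $G_P$ is finite. Otherwise let $Z$ be a shortest cycle with an
odd number $d$ of double edges. It has no chord, since a chord would produce a
shorter such cycle.

The product of the numbers $-c_{ij}$ along $Z$ is negative. Indeed, otherwise
we could change signs so that $c_{ij}\le-1$ along all of $Z$, and the sum $v$ of
the corresponding normals would satisfy $(v,v)\le0$. As $d$ is odd, the same
product for $C'$ is positive. So the submatrix of $C'$ on $Z$ is not positive
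definite, and by Lemma~\ref{galois} the facets in $Z$ generate an infinite
group. Therefore $Z$ is the whole diagram.

Deleting a vertex of $Z$ leaves a path. After sign changes this is a positive
definite Coxeter diagram, so it is $A_{n-1}$, $B_{n-1}$ or $F_4$, and has at
most one double edge. Each edge of $Z$ survives in $n-2$ of the $n$ paths.
Hence $d(n-2)\le n$, and $d=1$. If $n\ge6$, one of the paths has at least five
vertices and a double edge that is not an end edge, which is impossible.

For $n=4,5$, the sign of the product along $Z$ allows only one family: we may
take $c_{12}=\sqrt2$ and $c_{ij}=-1$ on the other edges. The paths are then
$A_3$, $B_3$ for $n=4$, and $A_4$, $B_4$, $F_4$ for $n=5$. The determinants are
$2\sqrt2-1$ and $2\sqrt2-2$ respectively. Both are positive, so both matrices
are positive definite and both families exist. Their vertex groups are finite,
and we have seen that $G_P$ is infinite.
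\end{proof}

In~\cite{F}, a simplex is said to have the {\bf subgroup property} for $G$ if
each of its vertex groups is, up to isometry, a vertex group of the Coxeter
simplex of $G$. No indecomposable Coxeter simplex has $F_4$ as a vertex group,
so we obtain the following.

\begin{cor}\label{subgr}
Let $P$ have $n\ge4$ facets and angles as in Theorem~\ref{local}. If $P$ has
the subgroup property for an indecomposable finite reflection group, then $G_P$
is discrete, unless the diagram of $P$ is the cycle of length four with one
double edge.
\end{cor}

\noindent{\bf Remark.}
Theorem 4 of~\cite{F} asserts that the subgroup property is equivalent to $G_P$
being a subgroup of $G$. Both changes made in Corollary~\ref{subgr} are needed.
The exceptional tetrahedron has the subgroup property for $B_4$, but its group
is infinite. The Coxeter simplex $A_4$ also has the subgroup property for
$B_4$, but $|A_4|=120$ does not divide $|B_4|=384$.

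\vspace{8pt}
\noindent{\bf Remark.}
It is asked in~\cite{F} why certain tetrahedra with the subgroup property for
$H_4$ generate non-discrete groups, and how to find them a priori.
Lemma~\ref{galois} answers this. For a tetrahedron with that property, all
proper principal submatrices of $C'$ are positive definite, and
$\det C'\ne0$. So the exceptions are exactly those with $\det C'<0$.

\begin{thebibliography}{9}

\bibitem{DLM} T.~Douvropoulos, J.~B.~Lewis, A.~H.~Morales,
{\it Hurwitz numbers for reflection groups II: Parabolic quasi-Coxeter
elements}, arXiv:2209.00066.

\bibitem{F} A.~Felikson,
{\it Spherical simplices generating discrete reflection groups},
Sb. Math. 195 (2004), 585--598; arXiv:math/0212244.

\bibitem{G} G.~Greaves, J.~Koolen, A.~Munemasa, Y.~Sano, T.~Taniguchi,
{\it Edge-signed graphs with smallest eigenvalue greater than $-2$},
J. Combin. Theory Ser. B 110 (2015), 90--111; arXiv:1309.5178.

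\bibitem{H} J.~E.~Humphreys,
{\it Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{M} J.~Michel,
{\it Hurwitz action on tuples of Euclidean reflections},
J. Algebra 295 (2006), 289--292; arXiv:math/0410313.

\bibitem{Sch} H.~A.~Schwarz,
{\it Ueber diejenigen F\"alle, in welchen die Gaussische hypergeometrische
Reihe eine algebraische Function ihres vierten Elementes darstellt},
J. Reine Angew. Math. 75 (1873), 292--335.

\bibitem{Shi} J.-Y.~Shi,
{\it Congruence classes of presentations for the complex reflection groups
$G(m,1,n)$ and $G(m,m,n)$}, Indag. Math. 16 (2005), 267--288.

\bibitem{Z} T.~Zaslavsky,
{\it The geometry of root systems and signed graphs},
Amer. Math. Monthly 88 (1981), 88--105.

\end{thebibliography}

\end{document}
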